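\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\prf}{\noindent{\bf Proof:}\ }
\newcommand{\finprf}{\null\hfill{\rule{5pt}{5pt}}\medskip}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tr}{Tr}

\title{Wave functions, open boundary reductions\\
and a short proof of the double-row monodromy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caudrelier, van der Kamp and Zhang showed that, for a quad equation on a strip
with integrable boundary conditions, the double-row monodromy matrix evolves by
conjugation up to an explicit scalar. We give a short proof of their theorem,
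scalar included, which treats strips of every width at once. A wave function of
the Lax system turns each boundary matrix into a matrix that is constant, up to
sign, along its boundary. The double-row monodromy matrix telescopes to a
multiple of a conjugate of the product of these two constants, and the theorem
is read off. The same formula gives a generating function of $2$-integrals for
arbitrary lattice parameters, and conserved quantities on strips beyond the
$\ZZ^2$-lattice. The H1 and Q1($\delta=0$) equations serve as examples.
\end{abstract}

\section{Introduction}

A quad equation that is consistent around the cube carries its own Lax matrix
\cite{BS,N}. The standard scalar examples form the Adler-Bobenko-Suris (ABS)
list \cite{ABS}. Periodic initial data on a staircase reduce such an equation to
a finite-dimensional map, whose invariants come from the trace of the product of
the Lax matrices over one period \cite{PNC,KQ}.

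A consistency condition for equations imposed on boundary triangles was
proposed by Caudrelier, Cramp\'e and Zhang \cite{CCZ}, and a classification of
its solutions for the ABS list was given by Sun and Zhang \cite{SZ}. Caudrelier,
van der Kamp and Zhang \cite{CKZ} replaced periodicity by two such boundaries
and called the resulting maps {\em open boundary reductions}. Their main
theorem \cite[Theorem 6]{CKZ}\footnote{Statement and section numbers refer to
the arXiv version of September 2020.} describes how Sklyanin's {\em double-row
monodromy matrix} $\T$ \cite{S1,S2} changes under one step of the map.

The proof in \cite{CKZ}, which is the only one we know of, transforms $\T$ into
its update. It inserts four pairs of Lax matrices, makes two passes through each
row with the zero curvature condition, reduces two products of five matrices at
the boundaries, and collects eight scalar factors. The computation depends on
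the parity of the dimension and is written out in the odd case.

Here we evaluate $\T$ instead of transforming it. If $\Psi$ is a wave function
of the Lax system, then on every staircase
\begin{equation}\label{intro}
\T=s\,\Psi_1\,C_-C_+\,\Psi_1^{-1}\,,
\end{equation}
where $\Psi_1$ is the value of $\Psi$ at the left end, $C_\pm$ are constant up
to sign, and $s$ is a scalar with one factor for each edge. Two consecutive
instances of \eqref{intro} give the theorem. No matrices have to be inserted or
moved through a product, and there are no cases to distinguish.

Both ideas behind \eqref{intro} have precedents. Wave functions on simply
connected quad-graphs are standard \cite{BS,BSbook}. The view of an integrable
boundary condition as a symmetry relating the wave functions at two values of
the spectral parameter was used for discrete chains by Habibullin and Kazakova
\cite{HK,K}, who also obtained integrals of Sklyanin's type for finite
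reductions. Our contribution is to apply these ideas to the strips of \cite{CKZ}
and to identify the scalar in the theorem as $s'/s$. It follows that this scalar
can always be removed, whereas in \cite{CKZ} it is dealt with by an extra
hypothesis, by passing to an iterate of the map, or by a rescaling adapted to
the example.

Section~\ref{sec:zc} lists the hypotheses of the theorem. In
Section~\ref{sec:main} we describe the maps, prove the theorem and derive its
consequences. Section~\ref{sec:ex} treats two examples, and
Section~\ref{sec:cr} closes with some remarks.

\section{Quad equations, boundary equations and discrete zero curvature
conditions}\label{sec:zc}

Throughout, $\sigma$ is an involution of the parameters, $\lambda$ is the
spectral parameter and $\eta=\sigma(\lambda)$. The identities
\eqref{inv}--\eqref{bzcp} below are the normalisations that
\cite[Theorem 6]{CKZ} assumes of its Lax and boundary matrices. Our proof uses
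nothing else.

\subsection{Lax matrices}

Let $Q(u,\widetilde u,\widehat u,\widehat{\widetilde u};\alpha,\beta)=0$ be a
quad equation that can be solved for $\widehat{\widetilde u}$, for instance an
ABS equation. A {\bf normalised Lax matrix} for it is a $2\times2$ matrix
$L(y,x;\alpha,\lambda)$ such that
\begin{equation}\label{inv}
L(x,y;\alpha,\lambda)\,L(y,x;\alpha,\lambda)=\ell(\alpha,\lambda)\,\id
\end{equation}
for a scalar function $\ell\not\equiv0$ of the parameters,\footnote{In
\cite{CKZ} the right-hand side is $\pm\ell\,\id$ with $\ell=\det L$. We absorb
the sign into $\ell$, which leaves the ratio in \eqref{main} unchanged.} and
such that $Q=0$ implies the {\bf zero curvature condition}
\begin{equation}\label{zc}
L(\widehat{\widetilde u},\widetilde u;\beta,\lambda)\,
L(\widetilde u,u;\alpha,\lambda)
=L(\widehat{\widetilde u},\widehat u;\alpha,\lambda)\,
L(\widehat u,u;\beta,\lambda)\,.
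\end{equation}

\subsection{Boundary matrices}

A boundary equation $q(x,y,z;\alpha)=0$ lives on a triangle. The side $xz$ lies
on the boundary, the legs $xy$ and $yz$ carry the parameters $\alpha$ and
$\sigma(\alpha)$, and the equation can be solved for $z$. We write
\[
M(\lambda)=L(z,y;\sigma(\alpha),\lambda)\,L(y,x;\alpha,\lambda)
\]
for the product along the legs. We fix two boundary equations $q_\pm=0$ with
{\bf normalised boundary matrices} $K_\pm$. This means that, for some signs
$\epsilon_\pm\in\{1,-1\}$, the {\bf boundary zero curvature conditions} hold:
\begin{align}
M(\lambda)\,K_-(x;\eta)&=\epsilon_-\,K_-(z;\eta)\,M(\eta)
&&\text{if } q_-(x,y,z;\alpha)=0\,,\label{bzcm}\\
M(\eta)\,K_+(x;\lambda)&=\epsilon_+\,K_+(z;\lambda)\,M(\lambda)
&&\text{if } q_+(x,y,z;\alpha)=0\,.\label{bzcp}
\end{align}

Fields and parameters are taken generic, so that the evolution is defined and
the Lax matrices are invertible. The resulting identities extend by continuity
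to all values at which their terms are defined.

\section{The double-row monodromy matrix of an open boundary
reduction}\label{sec:main}

\subsection{The maps on the $\ZZ^2$-lattice}\label{sec:maps}

Fix $n\geq2$ and consider the strip $0\leq a-b\leq n-1$ of points
$(a,b)\in\ZZ^2$, with lattice edges directed rightwards and upwards. Its faces
are unit squares and, along the two boundary lines, triangles. Fields sit on
vertices and parameters on lattice edges. Opposite sides of a square have equal
parameters, and the two legs of a triangle have parameters related by $\sigma$.
We impose $Q=0$ on the squares, $q_-=0$ on the triangles along $a-b=0$, and
$q_+=0$ on those along $a-b=n-1$. On each triangle, $x\to y\to z$ follows the
arrows.

The vertices of height $a+b\in\{0,1\}$ form the staircase
\[
(0,0),\ (1,0),\ (1,-1),\ (2,-1),\ \dots,\ (m,-k)\,,\qquad
m=\lfloor n/2\rfloor\,,\quad k=\lfloor (n-1)/2\rfloor\,,
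\]
so that $n=2k+1$ or $n=2k+2$. It carries the initial data $x_1,\dots,x_n$ and
$\alpha_1,\dots,\alpha_{n-1}$. Each higher vertex is the top corner of exactly
one face: a triangle if the vertex is on the boundary, and a square otherwise.
The data therefore propagate upwards, one height at a time. The {\bf open
boundary reduction} of \cite{CKZ} sends the initial data to the data
$x_j',\alpha_j'$ on the staircase translated by $(1,1)$, see
Figure~\ref{fig}. A prime always refers to this translated staircase.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5,>=latex,font=\footnotesize,
  b/.style={circle,draw,fill=black,inner sep=1.5pt},
  w/.style={circle,draw,fill=white,inner sep=1.5pt}]
\draw[line width=1.5pt] (-.3,-.3)--(1.4,1.4) (1.7,-2.3)--(3.4,-.6);
\node[b,label=above left:$x_1$] (a1) at (0,0) {};
\node[b,label=above right:$x_2$] (a2) at (1,0) {};
\node[b,label=below left:$x_3$] (a3) at (1,-1) {};
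\node[b,label=above right:$x_4$] (a4) at (2,-1) {};
\node[b,label=below right:$x_5$] (a5) at (2,-2) {};
\node[w,label=above left:$x_1'$] (c1) at (1,1) {};
\node[w,label=above right:$x_2'$] (c2) at (2,1) {};
\node[w,label=below left:$x_3'$] (c3) at (2,0) {};
\node[w,label=above right:$x_4'$] (c4) at (3,0) {};
\node[w,label=below right:$x_5'$] (c5) at (3,-1) {};
\draw[->,thick] (a1)--node[below]{$\alpha_1$}(a2);
\draw[->,thick] (a3)--node[left]{$\alpha_2$}(a2);
\draw[->,thick] (a3)--node[below]{$\alpha_3$}(a4);
\draw[->,thick] (a5)--node[left]{$\alpha_4$}(a4);
\draw[->,thick] (c1)--node[above]{$\alpha_3$}(c2);
\draw[->,thick] (c3)--node[right]{$\alpha_0$}(c2);
\draw[->,thick] (c3)--node[above]{$\alpha_5$}(c4);
\draw[->,thick] (c5)--node[right]{$\alpha_2$}(c4);
\draw[->,dashed] (a2)--(c1);
\draw[->,dashed] (a2)--(c3);
\draw[->,dashed] (a4)--(c3);
\draw[->,dashed] (a4)--(c5);
\end{tikzpicture}
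\caption{One step of the map for $n=5$. Here $\alpha_0=\sigma(\alpha_1)$ and
$\alpha_5=\sigma(\alpha_4)$.}\label{fig}
\end{figure}

We extend the labelling of the parameters by writing $\alpha_{2i+1}$ for the
common parameter of the edges $(i,b)\to(i+1,b)$, and $\alpha_{2i}$ for that of
the edges $(a,-i)\to(a,1-i)$. The translation, and the triangles that start at
the two ends of the staircase, then give
\begin{equation}\label{par}
\alpha'_{2i-1}=\alpha_{2i+1}\,,\qquad \alpha'_{2i}=\alpha_{2i-2}\,,\qquad
\alpha_0=\sigma(\alpha_1)\,,\qquad \alpha_{2m+1}=\sigma(\alpha_{2k})\,.
\end{equation}

\subsection{Evolution of the double-row monodromy matrix}

With $L_{i,j}(\lambda)=L(x_i,x_j;\alpha_{\min(i,j)},\lambda)$, the products
along the staircase in the two directions are
\[
T(\lambda)=L_{n,n-1}(\lambda)\cdots L_{2,1}(\lambda)\,,\qquad
\check T(\lambda)=L_{1,2}(\lambda)\cdots L_{n-1,n}(\lambda)\,,
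\]
and the {\bf double-row monodromy matrix} is
\begin{equation}\label{double}
\T(\lambda)=K_-(x_1;\eta)\,\check T(\eta)\,K_+(x_n;\lambda)\,T(\lambda)\,.
\end{equation}

\begin{theorem}[Caudrelier, van der Kamp, Zhang]\label{th}
Suppose that \eqref{inv}--\eqref{bzcp} hold, and let
$\E=L(x_1',x_2;\sigma(\alpha_1),\lambda)\,L(x_2,x_1;\alpha_1,\lambda)$. For
every $n\geq2$ and arbitrary lattice parameters,
\begin{equation}\label{main}
\T'(\lambda)\,\E=\epsilon_-\epsilon_+\,
\frac{\ell(\sigma(\alpha_1),\lambda)\,\ell(\sigma(\alpha_{2k}),\sigma(\lambda))}
{\ell(\alpha_1,\sigma(\lambda))\,\ell(\alpha_{2k},\lambda)}\;
\E\,\T(\lambda)\,.
\end{equation}
\end{theorem}

\prf
Choose invertible matrices $\Psi_v$ at the vertices on and above the staircase
such that the Lax matrix at $\lambda$ of each arrow $v\to w$ equals
$\Psi_w\Psi_v^{-1}$. To do so, start from $\id$ at $(0,0)$, solve along the
staircase, and continue upwards. The top corner of a triangle has one incoming
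arrow, and the two arrows into the top corner of a square give the same value by
\eqref{zc}. Let $\Phi$ be constructed in the same way at $\eta$. Write
$\Psi_j,\Phi_j$ for the values at the vertex carrying $x_j$, and set
\begin{equation}\label{C}
C_-=\Psi_1^{-1}K_-(x_1;\eta)\,\Phi_1\,,\qquad
C_+=\Phi_n^{-1}K_+(x_n;\lambda)\,\Psi_n\,.
\end{equation}
On the triangle from $x_j$ to $x_j'$, $j\in\{1,n\}$, we have
$M(\lambda)=\Psi_j'\Psi_j^{-1}$ and $M(\eta)=\Phi_j'\Phi_j^{-1}$. Thus
$\E=\Psi_1'\Psi_1^{-1}$, and \eqref{bzcm}, \eqref{bzcp} say precisely that
$C_\pm'=\epsilon_\pm C_\pm$.

By \eqref{inv}, an edge traversed from $v$ to $w$ against its arrow has Lax
matrix $\ell\,\Psi_w\Psi_v^{-1}$. In $T$ this happens on the vertical edges, and
in $\check T$ on the horizontal ones. Hence $T(\lambda)$ and $\check T(\eta)$
telescope to $\Psi_n\Psi_1^{-1}$ and $\Phi_1\Phi_n^{-1}$, with one factor $\ell$
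for each such edge, and
\begin{equation}\label{closed}
\T=s\,\Psi_1\,C_-C_+\,\Psi_1^{-1}\,,\qquad
s=\prod_{i=1}^{k}\ell(\alpha_{2i},\lambda)\,
\prod_{i=1}^{m}\ell(\alpha_{2i-1},\eta)\,.
\end{equation}
The same formula holds on the translated staircase, so
\[
\T'\E=s'\,\Psi_1'\,C_-'C_+'\,\Psi_1^{-1}
=\epsilon_-\epsilon_+\,\frac{s'}{s}\,\E\,\T\,.
\]
By \eqref{par}, each product in $s$ is shifted by one place. Therefore
\begin{equation}\label{ratio}
\frac{s'}{s}=\frac{\ell(\alpha_0,\lambda)}{\ell(\alpha_{2k},\lambda)}\,
\frac{\ell(\alpha_{2m+1},\eta)}{\ell(\alpha_1,\eta)}
=\frac{\ell(\sigma(\alpha_1),\lambda)\,\ell(\sigma(\alpha_{2k}),\eta)}
{\ell(\alpha_{2k},\lambda)\,\ell(\alpha_1,\eta)}\,,
\end{equation}
which is the ratio in \eqref{main}.
\finprf

\subsection{Invariants}

A function preserved by the second iterate of a map is called a $2$-integral
\cite{HBQC}. The next two statements contain Corollaries 7 and 8 of \cite{CKZ}.

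\begin{corollary}\label{cor1}
For arbitrary lattice parameters, $I(\lambda)=s^{-1}\Tr\T(\lambda)$ satisfies
$I'=\epsilon_-\epsilon_+I$. It therefore generates invariants if
$\epsilon_-\epsilon_+=1$, and $2$-integrals otherwise. The same is true of
$\Tr\T(\lambda)$ if $\ell(\alpha,\eta)=\ell(\sigma(\alpha),\lambda)$
identically, and also in the autonomous case $\alpha_{2i-1}=\alpha$,
$\alpha_{2i}=\sigma(\alpha)$.
\end{corollary}

\prf
By \eqref{closed}, $I=\Tr(C_-C_+)$. In the two special cases \eqref{ratio} gives
$s'=s$.
\finprf

\begin{corollary}\label{cor2}
Let the superscript $(N)$ denote $N$ steps of the map, and put
$\mathcal F_N=\E^{(N-1)}\cdots\E^{(1)}\E$. Then
\[
\T^{(N)}\mathcal F_N=(\epsilon_-\epsilon_+)^N\,\frac{s^{(N)}}{s}\,
\mathcal F_N\,\T\,,\qquad\text{and}\qquad s^{(n-1)}=s\,.
\]
\end{corollary}

\prf
The first identity follows from \eqref{closed}, because
$\mathcal F_N=\Psi_1^{(N)}\Psi_1^{-1}$. By \eqref{par}, one step of the map
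shifts the list
\begin{equation}\label{list}
(\beta_1,\dots,\beta_{n-1})=\big(\alpha_1,\alpha_3,\dots,\alpha_{2m-1},
\sigma(\alpha_{2k}),\dots,\sigma(\alpha_4),\sigma(\alpha_2)\big)
\end{equation}
cyclically by one place. All the parameters thus return after $n-1$ steps.
\finprf

\subsection{Strips beyond the $\ZZ^2$-lattice}

Section 5 of \cite{CKZ} displays reductions on other strips, such as hexagonal
ones. Our argument provides conserved quantities for these too. Consider a
locally finite cell decomposition of $[0,1]\times\mathbb R$ into quadrilaterals
and triangles. Assume that each boundary edge belongs to a triangle, and that
each triangle has exactly one boundary edge. Take a generic solution of $Q=0$ on
the quadrilaterals, $q_-=0$ on the left triangles and $q_+=0$ on the right
triangles, with parameters subject to the rules of Section~\ref{sec:maps}. For a
path $\gamma$ of non-boundary edges from the left boundary to the right one,
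define $\T_\gamma$ by \eqref{double}, using the fields and parameters along
$\gamma$.

\begin{proposition}\label{prop}
Suppose that $L$ and $K_\pm$ are invertible and satisfy
\eqref{inv}--\eqref{bzcp} up to nonzero scalar factors, which may depend on the
fields. Then $(\Tr\T_\gamma)^2/\det\T_\gamma$ is independent of $\gamma$.
\end{proposition}

\prf
We work in $\mathrm{PGL}_2$. Reversing an edge inverts its Lax matrix, and the
product around each quadrilateral is trivial. Collapsing every triangle onto its
legs leaves a connected, simply connected complex whose faces are
quadrilaterals. A product of Lax matrices along a path therefore depends only on
its endpoints, and the products from a base point define $\Psi$ and $\Phi$.
Define $C_\pm$ at all boundary vertices as in \eqref{C}. By \eqref{bzcm} and
\eqref{bzcp}, each takes the same value at the two ends of a boundary edge, so
it is constant along its boundary. Telescoping shows that $\T_\gamma$ is
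conjugate to $C_-C_+$. Finally, $\Tr^2/\det$ is a class function on
$\mathrm{PGL}_2$.
\finprf

\section{Examples: the H1 and Q1($\delta=0$) equations}\label{sec:ex}

In terms of the list \eqref{list},
\begin{equation}\label{split}
s=\prod_{j=1}^{n-1}\ell(\beta_j,\eta)\,\prod_{i=1}^{k}r(\alpha_{2i})\,,\qquad
r(\alpha)=\frac{\ell(\alpha,\lambda)}{\ell(\sigma(\alpha),\eta)}\,.
\end{equation}
The first product is preserved by the map, so in Corollary~\ref{cor1} it is
enough to divide the trace by the second. We compute it for the Lax matrices
used in \cite[Section 4]{CKZ}.

\subsection{H1 with additive $\sigma$}

For $(u-\widehat{\widetilde u})(\widetilde u-\widehat u)=\alpha-\beta$ and
$\sigma(\alpha)=2\mu-\alpha$, one has
\[
L(y,x;\alpha,\lambda)=\frac1{\sqrt{\lambda-\mu}}
\begin{pmatrix}x&\alpha-\lambda-xy\\1&-y\end{pmatrix},\qquad
\ell(\alpha,\lambda)=\frac{\alpha-\lambda}{\lambda-\mu}\,.
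\]
Here $r=1$, and the trace needs no correction.

\subsection{Q1($\delta=0$) with multiplicative $\sigma$}

For $\beta^2(u-\widehat u)(\widetilde u-\widehat{\widetilde u})
=\alpha^2(u-\widetilde u)(\widehat u-\widehat{\widetilde u})$ and
$\sigma(\alpha)=\mu^2/\alpha$, one has
\[
L(y,x;\alpha,\lambda)=\frac{\mu}{\sqrt{\lambda^2-\mu^2}}
\left[\id-\frac{\lambda^2}{\alpha^2(y-x)}
\begin{pmatrix}y&-xy\\1&-x\end{pmatrix}\right],\qquad
\ell(\alpha,\lambda)=\frac{\mu^2(\alpha^2-\lambda^2)}{\alpha^2(\lambda^2-\mu^2)}\,.
\]
Now $r(\alpha)=\mu^2/\alpha^2$. For every $n$, one step of the map thus
multiplies $(\alpha_2\alpha_4\cdots\alpha_{2k})^2\Tr\T(\lambda)$ by
$\epsilon_-\epsilon_+$. Multiplying this quantity by the invariant
$\mu^{-2k}\beta_1\cdots\beta_{n-1}$ gives
$\alpha_1\alpha_2\cdots\alpha_{n-1}\Tr\T(\lambda)$. This accounts for the
rescaling $L\to\sqrt\alpha\,L$ found in \cite[Section 4.2]{CKZ}.

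\section{Concluding remarks}\label{sec:cr}

Each hypothesis has a single role in the proof of Theorem~\ref{th}. The bulk
condition \eqref{zc} produces the wave functions, the boundary conditions
\eqref{bzcm} and \eqref{bzcp} produce the constants $C_\pm$, and the inversion
relation \eqref{inv} produces the scalar $s$. Neither the size of the matrices
nor any other feature of the ABS list enters. The theorem and its corollaries
therefore hold for multi-component systems with larger Lax matrices whenever
\eqref{inv}--\eqref{bzcp} do. Like the original theorem, our argument concerns
conservation only. The functional independence of the invariants and the
Liouville integrability of the maps are separate questions.

\end{document}
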